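\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmix}{p_{\rm mix}}

\begin{document}

\title{Large-cluster limit of the duality analysis on the random planar lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duality combined with real-space renormalization estimates the critical point of a quenched random system from a finite cluster.
The estimates have been expected to become exact as the cluster grows.
We prove that this is false in general.
For the Ising model on the random planar lattice of Ohzeki and Fujii, at a small distance $\eps$ from the hexagonal or triangular limit, we determine the asymptotics of both the critical coupling and the infinite-cluster estimate.
They have the same initial slope, but differ by an explicit nonzero multiple of $\eps/\log(1/\eps)$.
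A closed equation has the smaller error $O(\eps^{1+\theta})$ with $\theta>0$.
Convergence to the critical point also fails for the bond-diluted square lattice, and for the $\pm J$ spin glass on the random planar lattice with few antiferromagnetic bonds.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Kramers and Wannier \cite{KW}, duality has been the shortest route to a critical point in two dimensions.
Quenched randomness usually destroys self-duality.
One can still obtain an approximate critical point by equating the principal Boltzmann factor of the replicated system with its dual \cite{NN}.

The approximation improves when the factor is computed on a cluster with fixed boundary spins \cite{ONB,O09,OTK}.
Ohzeki and Fujii \cite{OF} applied this method to a random planar lattice that interpolates between the triangular and hexagonal lattices.
They obtained critical temperatures and error thresholds of surface codes.
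They also recorded the belief that larger clusters lead to the exact critical point.
Ohzeki and Jacobsen state the same expectation in Sec.~3.3 of Ref.~\cite{OJ}.
Noting that the slope of the phase boundary improves only slowly, they introduced a more accurate criterion with periodic boundaries.
To our knowledge, the limit of the fixed-boundary method has not been determined on any Euclidean lattice with disorder that breaks self-duality.

In this paper we determine that limit for the Ising model on the lattice of Ref.~\cite{OF}, near both ends of the interpolation, and prove that it is not the critical point.
The reason is that on a large cluster the duality condition balances two \emph{surface} free energies.
A defect near a surface has a different effective strength from one in the bulk, and the difference does not cancel.

The first-order shift of the true critical point is the one predicted by Harris's perturbation theory \cite{Harris}.
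We need it with a remainder smaller than $\eps/\log(1/\eps)$.
We obtain this by comparing the random model with uniform ones, as in Ref.~\cite{Berg}, through differential inequalities of the type used in Refs.~\cite{AG,BGK}.
The main new steps are the corresponding comparison of surface free energies and an exact boundary calculation that fixes the sign of the discrepancy.

\section{Duality analysis on clusters}
Call each unit square of $\mathbb Z^2$ a cell.
Put Ising spins on the corners and centers of the cells, and join each center to its four corners.
This gives a square lattice.
In each cell the bond to the northwest corner is \emph{marked}, and the other three are \emph{ordinary}.
A bond $e$ has weight $1+t_e\sigma_e$, where $\sigma_e$ is the product of its two spins.
Ordinary bonds have $t_e=t=\tanh K$.
Independently, each marked bond is diluted ($t_e=0$) with probability $\pmix$ and contracted ($t_e=1$) otherwise.
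This is the random planar lattice of Ref.~\cite{OF}.
It is hexagonal at $\pmix=1$ and triangular at $\pmix=0$.
We write $[\cdots]$ for the quenched average, and $K_c$ for the threshold of the averaged spontaneous magnetization.

The cluster $B_s$ consists of $s\times s$ cells, with its $4s$ boundary corners fixed to $+1$ \cite{OF,OJ}.
Let $Z_s^+$ be its partition function.
The dual principal factor is the same sum with each weight $(1+t_e,1-t_e)$ replaced by its Fourier transform $\sqrt2\,(1,t_e)$.

The domain walls in this sum are the even subgraphs of the dual graph $B_s^*$.
Its vertices are the $2s(s+1)$ midpoints of the cell sides, joined in one four-cycle per cell.
Give the bond of $B_s^*$ that crosses $e$ the same $t_e$, and let $Z_s^f$ be the partition function with free boundary.
By the high-temperature expansion, the dual principal factor is $2^{-2s}Z_s^f$.
The replica limit of the duality condition $x_0^{(s)}=x_0^{*(s)}$ is therefore
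\begin{equation}
\Delta_s:=[\log Z_s^+]-[\log Z_s^f]+2s\log2=0 .\label{crit}
\end{equation}

The reflection $(x,y)\mapsto(\frac12-x,y)$ maps the dual lattice onto the original one and preserves marked bonds.
We may thus view $B_s$ and $B_s^*$ as parts of one lattice.
Each contains $s^2$ bonds of every translation class.
The superscripts $+$, $f$ and $\infty$ refer to $B_s$, $B_s^*$ and the infinite-volume free state.
We use the random-cluster measures $\phi$ of these states and their standard properties \cite{Grimmett}.
In particular $\phi^+$ dominates $\phi^\infty$, which dominates $\phi^f$.
Translation invariance gives
\begin{equation}
W:=\frac{\partial\Delta_s}{\partial K}
=\sum_{g\in B_s}[\langle\sigma_g\rangle^+-\langle\sigma_g\rangle^\infty]
+\sum_{g\in B_s^*}[\langle\sigma_g\rangle^\infty-\langle\sigma_g\rangle^f],\label{W}
\end{equation}
where $g$ runs over ordinary bonds.
Every term is nonnegative.
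The analytic function $\Delta_s$ increases from $-(2s-1)\log2$ at $K=0$ to $(2s-1)\log2$ at $K=\infty$.
Hence Eq.~(\ref{crit}) has a unique solution $K^{(s)}$.
Since the Fourier transform is an involution,
\begin{equation}
\Delta_s(K^*,1-\pmix)=-\Delta_s(K,\pmix),\qquad e^{-2K^*}=\tanh K .\label{dual}
\end{equation}

\section{Uniform lattices}
Our reference system is the uniform model in which every marked bond has $t_e=\kappa$.
Set
\begin{equation}
m(t,\kappa)=3t^2-1+\kappa t(3-t^2).\label{m}
\end{equation}
We use three published facts.
\begin{itemize}
\item[(F1)] The uniform model is paramagnetic for $m<0$ and ordered for $m>0$ (Theorem 1.1 of Ref.~\cite{CD}, applied to one cell).
Duality reverses the sign of $m$.
\item[(F2)] For $m<0$, the probability that the center of a wired box is connected to its boundary decays exponentially in the radius (Theorem 1.2 of Ref.~\cite{DRT}, in its quasi-transitive form).
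\item[(F3)] On the critical hexagonal and square lattices, rectangles of fixed shape have open and dual crossings with probability bounded below.
The bound is uniform in the scale and in boundary conditions at a comparable distance (Theorem 1.1 of Ref.~\cite{DLM}).
\end{itemize}

The next two propositions are derived in Appendices \ref{AP1} and \ref{AP2}.
The first shows the logarithmic singularity familiar from Ising boundary free energies \cite{MW}.

\begin{proposition}\label{P1}
In the uniform model with $m<0$, the limit $F(t,\kappa)=\lim_{s\to\infty}\Delta_s/s$ exists.
As $(t,\kappa)$ approaches a critical point with $0\le\kappa<1$,
\begin{equation}
F(t,\kappa)=(A_0+o(1))\,m\log(1/|m|),\qquad A_0>0 .\label{Fasy}
\end{equation}
At the hexagonal point $(1/\sqrt3,0)$ we have $A_0=2\sqrt3/\pi$.
\end{proposition}

For a bond $e$, let $c_e$ denote $\langle\sigma_e\rangle$ computed with $e$ removed.
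Seen from one of its sides, a large cluster is a half-plane.
Number its rows of cells $n=0,1,\ldots$ from that side.

\begin{proposition}\label{P2}
On the critical hexagonal lattice a marked bond has $c_e=c_0:=2/\pi$.
In row $n$ of the half-planes of $B_s$, it has $c_e=c_0+a_n$ for the north and west sides, and $c_0+b_n$ for the south and east sides.
For $B_s^*$ the corresponding values are $c_0-d_n$ and $c_0-d_{n+1}$.
Here
\begin{equation}
(a_n,b_n,d_n)=\int_0^\pi\frac{dk}{2\pi}\,w\,(\rho_1\rho_2)^n\,(\rho_1,\rho_2,1),\label{prof}
\end{equation}
with $\xi=\sin(k/2)$, $r=\sqrt{3+\xi^2}$ and
\[
w=\frac4{\sqrt3}\Big(1-\frac{2\xi}r\Big),\qquad
\rho_1=\frac{r-\xi}{r+\xi},\qquad \rho_2=\frac{r-2\xi}{r+2\xi}.
\]
\end{proposition}

Put $\lambda_0=1/(1+c_0)$ and $\chi(x)=\lambda_0x-\log(1+\lambda_0x)$.
The constant that governs the discrepancy is
\begin{equation}
\Gamma=\sum_{n\ge0}\big\{\chi(-d_n)+\chi(-d_{n+1})-\chi(a_n)-\chi(b_n)\big\}.\label{Gamma}
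\end{equation}
The series converges, because Eq.~(\ref{prof}) gives $a_n,b_n\le d_n=O(1/n)$.
Every term is positive, as we now check.
For $0<k<\pi$ we have $w>0$ and $0<\rho_1,\rho_2<1$.
From $(1-\rho_1)(1-\rho_2)>0$ we get $d_n-a_n>b_n-d_{n+1}>0$.
Also $d_n+a_n>b_n+d_{n+1}$.
Multiplying these inequalities gives $d_n^2+d_{n+1}^2>a_n^2+b_n^2$.
Finally, $\chi(x)\le\lambda_0^2x^2/2\le\chi(-x)$ for $0\le x\le1$.
Thus $\Gamma>0$.

\section{Ising model on the random planar lattice}\label{main}
Let $K_h={\rm artanh}(1/\sqrt3)$ be the critical coupling of the hexagonal lattice, so that $K_h^*$ is that of the triangular lattice.

\begin{theorem}\label{T1}
There is $\theta>0$ such that, as $\eps=1-\pmix\to0$,
\begin{equation}
K_c=K_h-\frac{2\pi}{3(\pi+2)}\,\eps+O(\eps^{1+\theta}),\label{Kc}
\end{equation}
and both $K^{(\infty)}=\liminf_sK^{(s)}$ and $K^{(\infty)}=\limsup_sK^{(s)}$ satisfy
\begin{equation}
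K^{(\infty)}-K_c=-\Big(\frac{\pi\Gamma}4+o(1)\Big)\frac{\eps}{\log(1/\eps)} .\label{gap}
\end{equation}
For $\eps=\pmix\to0$ the same formulas hold with $K_h$ replaced by $K_h^*$ and both coefficients multiplied by $-1/\sqrt3$.
\end{theorem}

For comparison, the formula of Ref.~\cite{OF} is Eq.~(\ref{crit}) with $s=1$:
\[
(1-\eps)\log\frac{1+3t^2}2+\eps\log\frac{(1+t)^3}{2(1+t^3)}=0 .
\]
Its initial slope has magnitude $\frac{\sqrt3}2\log\frac{3\sqrt3+5}{3\sqrt3+1}=0.431\ldots$, whereas Eq.~(\ref{Kc}) gives $0.407\ldots$.
An infinite cluster thus repairs the slope, but still misses the critical point for every small $\eps>0$.

A better estimate near both ends is given by
\begin{equation}
m(\tanh K,\kappa)=0,\qquad
1-\pmix=\frac{\kappa+\frac2\pi(1+\kappa^2)\arctan\kappa}{1+\kappa}.\label{closed}
\end{equation}
It comes from the old idea of annealing the bonds at fixed concentration \cite{TB}.
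The second equation gives $\kappa=\lambda_0\eps+O(\eps^2)$, and it is invariant under $(\kappa,\pmix)\to(\frac{1-\kappa}{1+\kappa},1-\pmix)$.
By Theorem \ref{T1}, the error of Eq.~(\ref{closed}) is $O(\eps^{1+\theta})$ at both ends.

The rest of this section proves Theorem \ref{T1}.
Constants $C$ do not depend on $\eps$ or $s$.

\subsection{Interpolation}
Fix $K$ with $|K-K_h|\le\eps$.
For $0\le u\le\eps$, contract each marked bond with probability $u$, and call such a bond a \emph{defect}.
Give the other marked bonds $t_e=\kappa(u)$ and the ordinary bonds the coupling $K(u)$, where
\[
\kappa(u)=\lambda(\eps-u),\qquad K(u)=K-\eta(\eps-u),\qquad 0\le\lambda,\eta\le1 .
\]
The model is uniform at $u=0$ and is the random planar lattice at $u=\eps$.

A marked bond multiplies the partition function by $1+t_ec_e$.
It is open with probability $t_e(1+c_e)/(1+t_ec_e)$.
Accordingly, for $0\le c\le1$ define
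\begin{align*}
h(c)&=\frac{d}{du}\big\{u\log(1+c)+(1-u)\log(1+\kappa c)\big\},\\
\psi(c)&=\frac{d}{du}\Big\{u+(1-u)\frac{\kappa(1+c)}{1+\kappa c}\Big\}
=(1+c)h'(c)=1-\lambda(1+c)+O(\eps).
\end{align*}
For an increasing event $A$, let $I_e=\phi(A|e\text{ open})-\phi(A|e\text{ closed})\ge0$.
Neither $I_e$ nor $c_e$ depends on $t_e$.
Differentiating one bond at a time gives
\begin{align}
\frac{d}{du}[\phi(A)]&=\sum_e[I_e\psi(c_e)]+\eta\frac{\partial}{\partial K}[\phi(A)],\label{dA}\\
\frac{d\Delta_s}{du}&=\sum_{e\in B_s}[h(c_e^+)-h(c_e^\infty)]
+\sum_{e\in B_s^*}[h(c_e^\infty)-h(c_e^f)]+\eta W ,\label{dD}
\end{align}
where $e$ runs over marked bonds.
The terms with $c_e^\infty$ cancel in Eq.~(\ref{dD}) by translation invariance.

We need two local estimates, proved in Appendix \ref{AP3}.

\begin{lemma}\label{L1}
There is $\mu\in(0,1]$ with the following property.
Suppose that within distance $\ell$ of a marked bond $e$ there is no defect other than possibly $e$.
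Suppose also that the domain coincides there with the plane, or with a half-plane of Proposition \ref{P2} in which $e$ lies in row $n$.
Then $c_e$ differs from the value in that proposition by at most $C\{((n+1)/\ell)^\mu+\eps\ell^2\}$, where $n=0$ for the plane.
\end{lemma}

Every face of the lattice contains exactly one marked bond.
For each marked $e$ choose a face containing it, and let $T_e$ be the other three sides.
In $B_s^*$ we choose the four-cycle of the cell.
Call an increasing event on $B_s^*$ \emph{admissible} if it does not depend on $e$ whenever $T_e$ is open.
Connection events are admissible.
So is the existence of an open circuit around a given cell corner.

\begin{lemma}\label{L2}
Let $e\ne e'$ be marked, let $T=T_e\cup T_{e'}$ lie in the domain, and let $X$ be the indicator that $e'$ is a defect.
Then
\begin{equation}
[X(c_e^+-c_e^\infty)]\le C\eps\sum_{g\in T}[\langle\sigma_g\rangle^+-\langle\sigma_g\rangle^\infty],\label{L2a}
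\end{equation}
and likewise with $(+,\infty)$ replaced by $(\infty,f)$.
For admissible $A$,
\begin{equation}
[XI_e]\le C\eps\sum_{g\in T}\big[\partial\phi^f(A)/\partial K_g\big].\label{L2b}
\end{equation}
\end{lemma}

Set $\theta=\mu^2/20$ and $R=\eps^{-\mu/10}$.
We use two paths:
\[
\text{upper: }\ \lambda=\lambda_0+\eps^\theta,\ \eta=0;\qquad\quad
\text{lower: }\ \lambda=\lambda_0-\eps^\theta,\ \eta=\eps^\theta .
\]
Call $e$ \emph{deep} if it lies beyond row $2R$ from every side of its cluster.
Call it \emph{isolated} if no other marked bond within distance $R$ is a defect.
Lemma \ref{L1} with $\ell=R$ and Griffiths' inequalities give the following, with $\delta=C\eps^{2\theta}$.
\begin{itemize}
\item[(a)] Always $c_e^+\ge c_e^\infty\ge c_0-\delta$.
If $e$ is deep, also $c_e^f\ge c_0-\delta$.
\item[(b)] If $e$ is isolated, $c_e^f\le c_e^\infty\le c_0+\delta$.
If it is also deep, $c_e^+\le c_0+\delta$.
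\end{itemize}
Since $\delta\ll\eps^\theta$, the upper path has $\psi(c)\le0$ for $c\ge c_0-\delta$.
The lower path has $\psi(c)\ge0$ for $c\le c_0+\delta$.

\subsection{The critical point}
On the upper path, (a) and Eq.~(\ref{dA}) show that $[\phi^+(A)]$ is nonincreasing in $u$.

On the lower path, consider $[\phi^f(A)]$ for admissible $A$.
By (b), only bonds that are not isolated can contribute negatively to Eq.~(\ref{dA}).
Sum Eq.~(\ref{L2b}) over pairs $e,e'$ within distance $R$.
Each $g$ occurs $O(R^2)$ times, so the loss is at most $C\eps R^2\,\partial_K[\phi^f(A)]$.
As $\eps R^2\le\eps^{4/5}\ll\eta$, the probability $[\phi^f(A)]$ is nondecreasing in $u$.

Put $K_0=K_h-\frac23\lambda_0\eps$.
Expanding Eq.~(\ref{m}) at the start of either path gives
\begin{equation}
m=\frac4{\sqrt3}(K-K_0)+O(\eps^{1+\theta}).\label{mstart}
\end{equation}

If $K<K_0-C\eps^{1+\theta}$, the upper path starts at $m<0$.
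By (F2), a site $x$ at distance $n$ from the boundary of $B_s$ then satisfies
\begin{equation}
[\phi^+(x\leftrightarrow\partial B_s)]\le C_\eps e^{-c_\eps n}\label{decay}
\end{equation}
in the random model, with $c_\eps>0$.
There is no magnetization.
Moreover, by the Borel--Cantelli lemma no large open circuit surrounds the origin, so the dual model percolates and is magnetized.

If $K>K_0+C\eps^{1+\theta}$, the lower path starts at $m>0$, where dual connections decay exponentially.
At $u=0$, the center of $B_s^*$ is therefore connected to the outer face with probability bounded below.
It is also surrounded by an open circuit with probability tending to one.
Both events are admissible, so both statements persist at $u=\eps$.
The random model is magnetized and its dual is not.

The dual model is the random planar lattice with $\pmix=\eps$ and coupling $K^*$, and $dK^*/dK=-1/\sqrt3$ at $K_h$.
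This proves Eq.~(\ref{Kc}) at both ends.

\subsection{The cluster estimate}
We split Eq.~(\ref{dD}) into deep bonds and the rest.
On the upper path each deep term is nonpositive by (a).
On the lower path a deep term is nonnegative when $e$ is isolated, by (b).
By Eqs.~(\ref{L2a}) and (\ref{W}), the other deep terms sum to at least $-C\eps R^2W$, which is absorbed by $\eta W$.
The sum over the remaining bonds therefore bounds $d\Delta_s/du$ from above on the upper path and from below on the lower path.

In this sum we may replace $h$ by
\[
h_0(c)=\log(1+c)-\lambda_0c=h_0(c_0)-\chi(c-c_0).
\]
Indeed $h'\le h_0'$ on the upper path and $h'\ge h_0'$ on the lower one, while $c_e^+\ge c_e^\infty$ and $c_e^\infty\ge c_e^f$.

Now apply Lemma \ref{L1} with $\ell=\eps^{-1/4}$.
The probability of a defect within distance $\ell$ is at most $C\eps\ell^2$.
Replacing all correlations by the values of Proposition \ref{P2} thus costs at most
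\[
CsR\{(R/\ell)^\mu+\eps\ell^2\}+C\ell^2\le Cs\,\eps^{\mu/20}+C\ell^2 ,
\]
where the last term covers the corners of the cluster.
Each of the four profiles occurs on two sides.
After the replacement we obtain $2s$ times the sum of the terms $n\le2R$ in Eq.~(\ref{Gamma}).

Integrating over $u$ and using Proposition \ref{P1} yields
\begin{equation}
F_{\rm low}+(2\Gamma+o(1))\eps\le\liminf_s\frac{\Delta_s}s
\le\limsup_s\frac{\Delta_s}s\le F_{\rm up}+(2\Gamma+o(1))\eps .\label{sand}
\end{equation}
Here $F_{\rm low}$ and $F_{\rm up}$ are the values of $F$ at the two starting points, provided both have $m<0$.

Take $K=K_0-y\eps/\log(1/\eps)$ with fixed $y>0$.
By Eq.~(\ref{mstart}) the proviso holds, and by Eq.~(\ref{Fasy}) both outer members of Eq.~(\ref{sand}) equal
\begin{equation}
\Big(2\Gamma-\frac{8y}\pi+o(1)\Big)\eps .\label{final}
\end{equation}
This changes sign at $y=\pi\Gamma/4$.
Since $\Delta_s$ increases with $K$, Eq.~(\ref{gap}) follows.
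Equation (\ref{dual}) gives the triangular end, and the proof is complete.

\section{Diluted and random-bond Ising models}
We next treat the square lattice in which every bond is diluted independently with probability $p$.
This is a standard test of the method \cite{O09,OTK,OJ}.

\begin{theorem}\label{T2}
There is $c>0$ such that, for every small $p>0$ and all sufficiently large $s$, every solution of Eq.~(\ref{crit}) for the diluted square lattice exceeds $K_c+cp/\log(1/p)$.
\end{theorem}

\noindent{\it Proof.}
Consider the dual model, in which every bond is contracted with probability $\eps=p$.
Regard all four bonds of a cell as ordinary, and put a marked bond $e$ in parallel with each.
Let $T_e$ consist of the parallel ordinary bond.
Section \ref{main} and both lemmas then apply with the critical square lattice as reference, with the following changes.

Now $c_0=1/\sqrt2$ and $K_0=K_{\rm sq}-\lambda_0\eps$, where $\sinh2K_{\rm sq}=1$.
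The paths start from square lattices with coupling $K(0)+{\rm artanh}\,\kappa(0)$.
These are the case $\kappa=t$ of Proposition \ref{P1}.

In place of Proposition \ref{P2} we use self-duality.
If a bond of the fixed half-plane has correlation $c_0+x$, then $x\ge0$, and the crossing bond of the free half-plane has $c_0-x$.
The pair contributes
\[
\chi(-x)-\chi(x)=2\{{\rm artanh}(\lambda_0x)-\lambda_0x\}\ge0 .
\]
A center in row $0$ has two fixed neighbors and further paths to the boundary.
Its magnetization therefore exceeds $\tanh2K_{\rm sq}=c_0$, so $x>0$ for the outermost bonds.

The lower bound in Eq.~(\ref{sand}) thus holds with a positive constant in place of $\Gamma$.
Hence $\Delta_s>0$ at $K=K_0-y\eps/\log(1/\eps)$, for a small fixed $y>0$ and large $s$.
The critical coupling of the diluted model is $K_0^*+O(\eps^{1+\theta})$.
Monotonicity in $K$ and the duality of $\Delta_s$ finish the proof. $\square$

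\medskip
Finally we take the spin glass of Ref.~\cite{OF}.
On the random planar lattice, each ordinary bond independently has coupling $-K$ with probability $p$ and $K$ otherwise.

\begin{theorem}\label{T3}
For every small $\eps=1-\pmix>0$ there are $K_1<K_2$ and $p_0>0$ such that the following holds for $0\le p\le p_0$.
For each $K\le K_2$ the Gibbs state is almost surely unique.
For all large $s$, the smallest solution of Eq.~(\ref{crit}) is below $K_1$.
\end{theorem}

\noindent{\it Proof.}
Let $K_j=K_0-y_j\eps/\log(1/\eps)$, with $y_1=\pi\Gamma/8$ and $y_2=\pi\Gamma/16$.
The ferromagnet obeys Eq.~(\ref{decay}) for all $K\le K_2$.

We use Newman's comparison \cite{Newman}.
In the random-cluster representation of the signed model, a bond is open with the same conditional probability as in the ferromagnet, unless it would close a frustrated cycle.
In that case it is closed.
Take a box of cells and two boundary conditions.
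Explore the boundary cluster of the wired ferromagnet, coupled so that it dominates both signed measures.
When the exploration stops, the signed measures have the same free law on the unexplored part.
Thus Eq.~(\ref{decay}) bounds the averaged influence of the boundary on local observables, uniformly in $p$.
This proves uniqueness.

At $K=K_1$ put $L(c)=\log\{(1-tc)/(1+tc)\}$.
Then
\[
\frac{\partial\Delta_s}{\partial p}=\sum_{g\in B_s}[L(c_g^+)-L(c_g^\infty)]
+\sum_{g\in B_s^*}[L(c_g^\infty)-L(c_g^f)],
\]
with $g$ running over ordinary bonds.
For a given sign of the bond, $L(c_g)$ is a Lipschitz function of $\langle\sigma_g\rangle$.
The terms therefore decay exponentially with the distance from the boundary, and $|\partial_p\Delta_s|\le C_\eps s$.
At $p=0$, Eq.~(\ref{final}) gives $\Delta_s\ge\Gamma\eps s/2$ for large $s$.
Hence $\Delta_s(K_1)>0$ for $p\le p_0:=\Gamma\eps/(4C_\eps)$.
Since $\Delta_s(0)<0$, there is a solution below $K_1$. $\square$

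\section{Summary}
We have located both the Ising critical point and the large-cluster duality estimate near the two ends of the random planar lattice.
They differ by an explicit multiple of $\eps/\log(1/\eps)$, and Eq.~(\ref{closed}) is asymptotically more accurate there than an infinite cluster.
Because the discrepancy is $o(\eps)$, a correct limiting slope of the phase boundary is no evidence of convergence to the critical point.

Convergence also fails for the diluted square lattice and for a frustrated model.
Our results do not cover intermediate $\pmix$, Potts models with $q\ne2$, or the multicritical point on the Nishimori line.
Nor do they affect the periodic criterion of Ref.~\cite{OJ}, which has no surface term.

\appendix
\section{Derivation of Eq.~(\ref{Fasy})}\label{AP1}
Sum over the center spin of a cell and divide by two.
The result is an eight-vertex weight for the domain walls of the corner spins, as is well known for checkerboard models \cite{Baxter}.
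Let $\omega_0$ be the weight of four equal corners, and $\omega_1$ that of any pattern with two corners of each sign.
If exactly one corner differs, the weight is $\omega_3$ for the northwest corner and $\omega_2$ for the others.
With stars denoting the Fourier-transformed weights,
\begin{align*}
\omega_0&=1+3t^2+\kappa(3t+t^3),&\omega_0^*&=2(1+\kappa t^3),\\
\omega_1&=(1-t^2)(1-\kappa t),&\omega_1^*&=2t(t+\kappa),\\
\omega_2&=(1-t^2)(1+\kappa t),&\omega_2^*&=2t(1+\kappa t),\\
\omega_3&=1+3t^2-\kappa(3t+t^3),&\omega_3^*&=2(\kappa+t^3).
\end{align*}
Both sets satisfy the free-fermion condition $\omega_1(\omega_0+\omega_1)=\omega_2(\omega_2+\omega_3)$ \cite{FW}.

On a cylinder of even circumference $N$, the row transfer operator is therefore Gaussian \cite{Samuel}.
It factorizes over pairs of momenta $\pm k$, where $k\in(0,\pi)$ is an odd multiple of $\pi/N$.
Put $z=e^{ik}$ and $G=z/(\omega_0-\omega_1z)$, which sums the horizontal runs of a wall.
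A row with no wall on its north or south side has weight $\omega_0^N+\omega_1^N=\prod_k|\omega_0-\omega_1z|^2$.
Relative to it, a pair of walls has amplitude $2\omega_2^2\,{\rm Im}\,G/\omega_0$ on the south side and $2\omega_2\omega_3\,{\rm Im}\,G/\omega_0$ on the north side.
One wall is transmitted with amplitude $\tau=(\omega_1+\omega_2^2G+\omega_2\omega_3\bar G)/\omega_0$.
By Wick's rule, a pair is transmitted with amplitude $|\tau|^2$ plus the product of the two pair amplitudes.
The free-fermion condition reduces this to $\omega_1^2|1+z|^2/|\omega_0-\omega_1z|^2$.

Write $\xi=\sin(k/2)$, $\zeta=\cos(k/2)$, $P=\omega_0-\omega_1$, $Q=2\omega_1$ and $S=P+Q$.
In the basis (no wall, pair), with the first index on the north side, the transfer matrix is
\begin{equation}
M=\begin{pmatrix}P^2\zeta^2+S^2\xi^2&4\omega_2^2\,\xi\zeta\\
4\omega_2\omega_3\,\xi\zeta&Q^2\zeta^2\end{pmatrix}.\label{M}
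\end{equation}
A cylinder of $n$ rows with no wall on its rims has partition function $\prod_k(M_1\cdots M_n)_{00}$.

The explicit weights give $P^*=Q$, $Q^*=P$ and $P-Q=2m$.
Moreover,
\[
\det M=P^2Q^2\zeta^4+4\omega_2^2(\omega_2-\omega_3)^2\xi^2\zeta^2,
\]
and $\omega_2(\omega_2-\omega_3)=-4t(t-\kappa)(1-t^2)(1+\kappa t)$ only changes sign under the star.
So $M$ and $M^*$ have the same eigenvalues $\Lambda_+>\Lambda_-\ge0$.

Let $\Delta_{\rm cyl}$ be the logarithm of the ratio of the original and transformed partition functions on the cylinder.
As $n\to\infty$, $(M^n)_{00}/\Lambda_+^n$ decreases to $(M_{00}-\Lambda_-)/(\Lambda_+-\Lambda_-)$.
Hence
\begin{equation}
\lim_n\lim_N\frac{2\Delta_{\rm cyl}}N=\frac1\pi\int_0^\pi
\log\frac{\Omega+S^2\xi^2+2mS\zeta^2}{\Omega+S^2\xi^2-2mS\zeta^2}\,dk,\label{F}
\end{equation}
where $\Omega=\Lambda_+-\Lambda_-=\{(S^2\xi^2+2mS\zeta^2)^2+64\omega_2^3\omega_3\xi^2\zeta^2\}^{1/2}$.

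We claim that Eq.~(\ref{F}) equals $F$ when $m<0$.
By the FKG inequality, the truncated correlation $\langle\sigma_g;\sigma_{g'}\rangle$ is at most the sum of the four truncated correlations between the spins of $g$ and those of $g'$.
By the GHS inequality \cite{GHS}, fixed $+$ spins only reduce the latter.
By (F2), they decay exponentially.
Switching off the bonds at distance $\ell$ from $g$ therefore changes $\langle\sigma_g\rangle$ by an amount exponentially small in $\ell$.
This holds uniformly as all couplings are scaled down to zero.

Along this scaling, the derivative of $\Delta_s/s$ thus converges boundedly to the sum of the half-plane excess energies of the four sides.
For the cylinder only the north and south sides occur.
Reflection in the northwest--southeast diagonal shows that the first sum is twice the second.
At zero coupling, $\Delta_s/s\to-2\log2$ and $\Delta_{\rm cyl}/N\to-\log2$.
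Integration proves the claim.

For $k\le|m|$ the integrand of Eq.~(\ref{F}) is $O(1+\log(|m|/k))$.
For $k\ge|m|$ it equals $mS/(k\sqrt{\omega_2^3\omega_3})+O(|m|+m^2/k^2)$.
This gives Eq.~(\ref{Fasy}) with $A_0=S/(\pi\sqrt{\omega_2^3\omega_3})$.
At the hexagonal point $S=8/3$, $\omega_2=2/3$ and $\omega_3=2$, so $A_0=2\sqrt3/\pi$.

\section{Evaluation of the boundary profiles}\label{AP2}
Take $t=1/\sqrt3$ and $\kappa=0$, and let a prime denote $\partial/\partial\kappa$.
After division by $16/9$, Eq.~(\ref{M}) gives $M^*=M^{\sf T}$ and
\[
M=\begin{pmatrix}1+3\xi^2&\xi\zeta\\3\xi\zeta&\zeta^2\end{pmatrix},\qquad
M'=\frac2{\sqrt3}\begin{pmatrix}3+\xi^2&\xi\zeta\\-\xi\zeta&-\zeta^2\end{pmatrix},\qquad
V:=(M^{*\prime})^{\sf T}=\frac2{\sqrt3}\begin{pmatrix}5\xi^2-1&5\xi\zeta\\3\xi\zeta&3\zeta^2\end{pmatrix}.
\]
The eigenvalues and spectral projections of $M$ are
\[
\Lambda_\pm=\frac{(r\pm\xi)(r\pm2\xi)}3,\qquad
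\Pi_\pm=\frac1{2r}\begin{pmatrix}r\pm2\xi&\pm\zeta\\\pm3\zeta&r\mp2\xi\end{pmatrix}.
\]
In particular $\Lambda_-/\Lambda_+=\rho_1\rho_2$.

The derivative of the logarithm of the cylinder partition function with respect to $\kappa$ in row $n$ alone is $Nc_e$.
Send the far rim to infinity and then let $N\to\infty$.
By the coupling in Appendix \ref{AP3}, the limit is the half-plane value.
For the north side of $B_s$ we obtain
\[
c_e=\int_0^\pi\frac{dk}{2\pi}\left\{\frac{{\rm tr}\,\Pi_+M'}{\Lambda_+}
+(\rho_1\rho_2)^n\frac{(\Pi_-M'\Pi_+)_{00}}{\Lambda_+(\Pi_+)_{00}}\right\}.
\]
For the south side, $\Pi_-M'\Pi_+$ is replaced by $\Pi_+M'\Pi_-$.
For the north and south sides of $B_s^*$ it is replaced by $\Pi_+V\Pi_-$ and $\Pi_-V\Pi_+$.
The first term is the same in all four cases.
Using $r^2-\xi^2=3$ and $r^2-4\xi^2=3\zeta^2$, the four quotients reduce, in this order, to
\[
w\rho_1,\qquad w\rho_2,\qquad -w,\qquad -w\rho_1\rho_2 .
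\]
This is Eq.~(\ref{prof}).
The first term equals $\frac2{\sqrt3}\{1-2\xi^2+2\xi(1+\xi^2)/r\}$, and so
\[
c_0=\frac4{\sqrt3\,\pi}\int_0^1\frac{2-\zeta^2}{\sqrt{4-\zeta^2}}\,d\zeta=\frac2\pi .
\]
The west and east sides follow by the diagonal reflection.

\section{Proofs of the local estimates}\label{AP3}
\noindent{\it Proof of Lemma \ref{L1}.}
Reset the $O(\ell^2)$ couplings within distance $\ell$ of $e$ to their critical values.
This multiplies the Gibbs density by $e^{O(\eps\ell^2)}$.
The bonds outside induce a random-cluster boundary condition between free and wired, and $c_e$ is a connection probability.
It suffices to compare these two extremes.

In their monotone coupling, they agree inside the outermost open circuit of the smaller configuration.
Alternatively, they can be coupled to agree inside the outermost dual circuit of the larger one.
Applying (F3) in dyadic annuli, the full lattice has a circuit of either kind between radii $C(n+1)$ and $\ell$, except with probability $C((n+1)/\ell)^\mu$.
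This holds for all boundary conditions, and settles the case of the plane.

A fixed half-plane dominates the full lattice.
It thus contains, with at least the same probability, an open arc around $e$ with both ends on the fixed boundary.
A free half-plane is dominated by the full lattice and likewise contains a dual arc.
These arcs play the role of the circuits. $\square$

\medskip
\noindent{\it Proof of Lemma \ref{L2}.}
Fix all marked bonds except $e$ and $e'$.
Below, $\langle\cdots\rangle$ and $\phi$ refer to the environment in which neither is a defect.
This has probability at least $1/4$, whereas $[X]\le\eps$.
The summands on the right of Eqs.~(\ref{L2a}) and (\ref{L2b}) are nonnegative in every environment.
It therefore suffices to bound each left-hand quantity, with $e'$ contracted, by $C$ times the corresponding sum in this environment.

With $e'$ contracted,
\[
c_e=\frac{\langle\sigma_eY\rangle}{\langle Y\rangle},\qquad
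Y=\frac{1+\sigma_{e'}}{(1+\kappa\sigma_e)(1+\kappa\sigma_{e'})},\qquad \langle Y\rangle\ge\frac14 .
\]
Since $\sigma_e=\prod_{g\in T_e}\sigma_g$, and similarly for $e'$, this is a Lipschitz function of the law of $(\sigma_g)_{g\in T}$.
That law is a linear function of the probabilities
\[
\Pr(\sigma_g=1\text{ for all }g\in U)=(1-e^{-2K(u)})^{-|U|}\,\phi(U\text{ open}),\qquad U\subset T .
\]
In a monotone coupling,
\[
0\le\phi^+(U\text{ open})-\phi^\infty(U\text{ open})
\le\sum_{g\in T}\{\phi^+(g\text{ open})-\phi^\infty(g\text{ open})\}
\le\sum_{g\in T}\{\langle\sigma_g\rangle^+-\langle\sigma_g\rangle^\infty\}.
\]
This proves Eq.~(\ref{L2a}).
The pair $(\infty,f)$ is treated in the same way.

For Eq.~(\ref{L2b}), put $\alpha_1=\phi(A|T\text{ open})$ and $\alpha_0=\phi(A|e,e'\text{ closed})$.
By monotonicity and admissibility, the probability of $A$ given any states of $e$ and $e'$ lies in $[\alpha_0,\alpha_1]$.
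As $\kappa$ is small, both bonds are closed with probability at least $1/2$.
Hence, with $e'$ contracted,
\[
I_e\le\alpha_1-\alpha_0\le2\{\alpha_1-\phi(A)\}
=\frac{2\,{\rm Cov}(1_A,\prod_{g\in T}1_g)}{\phi(T\text{ open})},
\]
where $1_g$ indicates that $g$ is open.
The denominator is bounded below.
The function $\sum_{g\in T}1_g-\prod_{g\in T}1_g$ is increasing.
By the FKG inequality, the covariance is thus at most $\sum_{g\in T}{\rm Cov}(1_A,1_g)\le\sum_{g\in T}\partial\phi(A)/\partial K_g$. $\square$

\end{document}
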